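\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\lt}[1]{\langle #1\rangle}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\blindnote}[1]{{\renewcommand{\thefootnote}{}\footnotetext{#1}}}

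\begin{document}

\title{The Convolution Algebra of a Higher Lie Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blindnote{\emph{MSC2020:} Primary 22A22, 58B34, Secondary 18N50, 18N70, 19D55}
\blindnote{\emph{Keywords:} Lie infinity-groupoid, convolution algebra, cleavage, $A_\infty$-algebra, Morita equivalence, cyclic homology}

\begin{abstract}
We attach a convolution algebra to every higher Lie groupoid. Its product averages over all the composites of a pair of edges by means of a cleavage, and is associative up to coherent homotopy. The resulting $A_\infty$-algebra does not depend, up to isomorphism, on the cleavage, and it has a canonical dg model. We prove that Morita equivalent higher Lie groupoids have derived Morita equivalent convolution algebras. Hochschild, cyclic, and periodic cyclic homology thereby become invariants of higher differentiable stacks. For a Lie groupoid we recover Connes' algebra and for a Kan complex the chains on its path spaces. Representations up to homotopy integrate to modules.
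\end{abstract}

\tableofcontents

\section{Introduction}

Higher Lie groupoids are finite-dimensional models for higher differentiable stacks. They appear wherever ordinary Lie groupoids prove too rigid, notably in the integration of Lie algebroids and of $L_\infty$-algebras \cite{TZ06,Hen08,RW24} and in the geometry of gerbes and of the string group. A good part of Lie theory has by now been extended to them, including the adjoint representation \cite{Tre23}, differentiation, and the van Est theorem \cite{CdH26}. Their noncommutative geometry has lagged behind, for want of an algebra to start from.

For a Lie groupoid that algebra is the convolution algebra \cite{Ren80,Con94}. It owes much of its usefulness to the fact that, up to Morita equivalence, it depends only on the underlying stack. This was proved for $C^*$-algebras by Muhly, Renault, and Williams \cite{MRW87}. In the smooth setting Crainic and Moerdijk established the Morita invariance of cyclic homology \cite{CM01}, and Aretz and Blohmann made the construction functorial \cite{AB25}. The problem solved in this paper is to find an algebra with the same property for an arbitrary higher Lie groupoid. The difficulty is that two consecutive edges now have a whole manifold of composites. In general one cannot select a composite smoothly, let alone associatively.

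Earlier constructions in higher dimension concern strict structures, where this difficulty is absent: stacky groups presented by crossed modules \cite{BTW08}, actions of crossed modules on $C^*$-algebras \cite{BMZ12}, strict $2$-groupoids \cite{Ami}, and double groupoids \cite{RV24}. Closer in spirit to the degree zero homology of our algebra is the convolution algebra of a singular foliation, which Androulidakis and Skandalis obtain by identifying densities on bi-submersions with their fibre integrals \cite{AS09}. In the discrete case the answer has been known since Adams' work on the cobar construction \cite{Ada56,RZ18}. We know of no construction, and no Morita invariance theorem, that covers all higher Lie groupoids.

We take our main idea from Trentinaglia's construction of the adjoint representation \cite{Tre23}. There one chooses a \emph{cleavage}, that is, a linear rule for filling horns in a simplicial vector bundle, and extends it canonically to larger lifting problems. The rule splits the bundle into a system of coherent homotopies, whose isomorphism class turns out not to depend on it. We apply this scheme to densities rather than tangent vectors. A horn restriction map may have no section, but integration along its fibres always has a \emph{linear} section, given by a family of probability densities. Such families are our cleavages. They split the complex of densities on the path groupoid into an $A_\infty$-algebra, which is well defined up to isomorphism. The cubical blow-up and the interpolations of \cite{Tre23} are replaced by a comparison with a canonical dg algebra, a cobar construction built in the manner of \cite{Lei00,DS11,RZ18}.

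Our chief result is that this algebra is Morita invariant. It follows that the cyclic homology of a higher differentiable stack is well defined, which extends the theorem of \cite{CM01} from Lie groupoids to all higher Lie groupoids. We work with smooth algebras throughout and do not discuss $C^*$-completions.

The main theorem, \ref{thm:morita}, and its corollary, \ref{cor:cyclic}, open section \ref{sec:morita}. The theorem is reduced in section \ref{sub:overview} to two lemmas, which are proved in section \ref{sub:lemmas}. Section \ref{sub:applications} deals with cyclic homology and with the integrated form of a representation up to homotopy. The algebra itself is constructed in sections \ref{sub:cleavages} and \ref{sub:splitting}, the outcome being Theorem \ref{thm:Ainfty}. The examples of section \ref{sub:examples} are not needed afterwards. Section \ref{sec:densities} collects standard material.

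\section{Densities on higher Lie groupoids}\label{sec:densities}

Manifolds are Hausdorff and second countable, and their components may have different dimensions. Functions and densities are complex valued, and complexes are graded homologically. We write $x_{[a,b]}$ for the face of a simplex $x$ spanned by the vertices $a,\dotsc,b$. The \emph{target} $tx$ is the vertex $0$ of $x$ and the \emph{source} $sx$ is its last vertex; this order is opposite to that of \cite{Tre23}. A simplicial set is called \emph{contractible} if it is nonempty and weakly contractible.

\subsection{Lie infinity-groupoids and hypercovers}\label{sub:groupoids}

References for this section are \cite{Hen08,Zhu09,BG17}. For a simplicial manifold $G$ and a finite simplicial set $A$, let $A(G)$ be the set of simplicial maps $A\to G$. We say that $A(G)$ is a manifold if the functor of smooth families of such maps is representable. One calls $G$ a \emph{Lie $\infty$-groupoid}, or \emph{higher Lie groupoid}, if each horn restriction $G_n\to\varLambda^n_k(G)$, $n\geq1$, is a surjective submersion onto a manifold.

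\begin{lem}\label{lem:anodyne}
Let $G$ be a Lie $\infty$-groupoid and let $B\subset A$ be finite contractible simplicial sets. Then $A(G)\to B(G)$ is a surjective submersion between manifolds.
\end{lem}

\begin{proof}
Suppose first that $B(G)$ is a manifold. The inclusion is anodyne. By the small object argument and the finiteness of $A$, it exhibits $A$ as a retract, relative to $B$, of a complex $B'$ obtained from $B$ by filling finitely many horns. The map $B'(G)\to B(G)$ is a composite of pullbacks of horn restrictions, hence a surjective submersion. Now $A(G)$ is the image of a smooth idempotent of $B'(G)$ over $B(G)$. It is therefore a submanifold, and its projection to $B(G)$ is a surjective submersion. Applying this to the inclusion of a vertex into $B$ shows that $B(G)$ is indeed a manifold.
\end{proof}

A smooth simplicial map $f:G'\to G$ to a Lie $\infty$-groupoid is a \emph{hypercover} if
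\[
G'_n\longrightarrow\partial\varDelta^n(G')\times_{\partial\varDelta^n(G)}G_n
\]
is a surjective submersion for all $n\geq0$. Let $B\subset A$ be finite and let $A(G)$ be a manifold. Adjoining nondegenerate simplices one at a time, we find that
\begin{equation}\label{eqn:hypercover}
A(G')\longrightarrow B(G')\times_{B(G)}A(G)
\end{equation}
is a surjective submersion between manifolds. This shows inductively that the fibre products in the definition are manifolds, and also that $G'$ is a Lie $\infty$-groupoid. \emph{Morita equivalence} is the equivalence relation generated by hypercovers.

Two operations change the manifold of vertices. For a surjective submersion $\varphi:M'\to G_0$, the \emph{pullback} $\varphi^*G$ is the Lie $\infty$-groupoid with $n$-simplices $G_n\times_{G_0^{n+1}}(M')^{n+1}$. For an open and closed subset $U\subset G_0$, the simplices with all vertices in $U$ form a Lie $\infty$-groupoid $G|_U$. We say that $U$ \emph{meets every orbit} if each vertex of $G$ is the target of an edge with source in $U$.

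\subsection{The monoidal category of densities}\label{sub:category}

Fix a manifold $M$. A \emph{span} is a manifold $X$ with two submersions $t,s:X\to M$. Let $\D(X)$ be the space of compactly supported smooth sections of the density bundle of $\ker Tt$, with its usual topology. It is a $C^\infty(M)$-bimodule through $t$ and $s$. These spaces and the continuous bimodule maps between them form an additive category $\K$, in which disjoint unions provide countable direct sums. A submersion $f:Y\to X$ commuting with $t$ and $s$ induces a morphism $f_*:\D(Y)\to\D(X)$ by fibre integration, and $f\mapsto f_*$ is functorial.

We write $\hot$ for the completed inductive tensor product, so that $C_c^\infty(X)\hot C_c^\infty(Y)=C_c^\infty(X\times Y)$ \cite{Gro55}. For two spans we put $X\times_MY=\{(x,y):sx=ty\}$ and
\[
\D(X)\otimes_M\D(Y)=\D(X\times_MY).
\]
Restriction to the fibre product is a map
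\begin{equation}\label{eqn:q}
q:\D(X)\hot\D(Y)\longrightarrow\D(X)\otimes_M\D(Y).
\end{equation}
By Hadamard's lemma its kernel is the closed span of the elements $uf\otimes v-u\otimes fv$, $f\in C^\infty(M)$. Moreover, \emph{$q$ has a continuous $C^\infty(Y)$-linear section.} To see this, use a partition of unity on $X$ to reduce to a chart $O\times F$ on which $s$ is the projection to $O\subset M$. A function on $F\times t^{-1}(O)$ then extends to $O\times F\times Y$ upon multiplication by a bump function on $O$.

It follows that $\otimes_M$ is functorial, for continuous right linear maps in the first factor and continuous left linear maps in the second. It makes $\K$ a monoidal category, and $f_*\otimes g_*=(f\times g)_*$. Homotopies and homotopy equivalences of complexes are understood in $\K$ unless we say otherwise. In particular they survive tensor products.

\subsubsection*{A criterion for homotopy equivalences}

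The next lemma also holds, with the same proof, for maps that are only right linear or only continuous.

\begin{lem}\label{lem:filtration}
Let $C=\bigoplus_{p\geq0}C^p$ and $C'=\bigoplus_{p\geq0}C'^p$ be decompositions of two complexes as graded objects. Suppose that the differentials and a chain map $\phi:C\to C'$ do not increase $p$. If the diagonal components $C^p\to C'^p$ are homotopy equivalences, then so is $\phi$.
\end{lem}

\begin{proof}
The cone of $\phi$ is filtered in the same way, with contractible graded pieces. If $\kappa$ is the direct sum of their contractions, then $d\kappa+\kappa d=1+\nu$, where $\nu$ is a chain map that lowers $p$. The geometric series for $(1+\nu)^{-1}$ is finite on each summand, and $\kappa(1+\nu)^{-1}$ contracts the cone.
\end{proof}

\section{The splitting construction for densities}\label{sec:splitting}

By a \emph{higher span} we mean a Lie $\infty$-groupoid $Z$ with two maps $t,s$ to the constant simplicial manifold $M$ that are levelwise submersions. Its face maps are submersions by Lemma \ref{lem:anodyne}. Hence the spaces $\D(Z_k)$ form a complex $\D(Z)$ in $\K$, with differential $\delta=\sum_i(-1)^id_{i*}$. Degeneracies are not submersions and do not act on densities. Cleavages will take their place.

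\subsection{Cleavages and descent}\label{sub:cleavages}

\begin{defn}
A \emph{cleavage} of a surjective submersion $f:Y\to X$ is a smooth nonnegative section $\rho$ of the density bundle of $\ker Tf$ that has integral one over each fibre and whose support is proper over $X$.
\end{defn}

Cleavages exist by partitions of unity. They can be pulled back along arbitrary smooth maps, and they can be composed. If $X$ is a span, then $\rho^!u=\rho\cdot f^*u$ defines a morphism $\rho^!:\D(X)\to\D(Y)$ with $f_*\rho^!=1$.

Let $Y\to Y_{-1}$ be an augmented semi-simplicial manifold, so that only face maps are given. Put $Y^\partial_0=Y_{-1}$, and for $k\geq1$ let $Y_k^\partial$ be the space of tuples $(y_0,\dotsc,y_k)$ in $Y_{k-1}$ with $d_iy_j=d_{j-1}y_i$ for $i<j$. We call $Y$ a \emph{resolution} of $Y_{-1}$ if all the \emph{matching maps} $Y_k\to Y_k^\partial$ are surjective submersions. As before, their targets are then manifolds by induction.

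\begin{lem}\label{lem:descent}
If $Y$ is a resolution of a span $Y_{-1}$, then $\D(Y)\to\D(Y_{-1})$ is a homotopy equivalence. A choice of cleavages for the matching maps determines a contraction of the augmented complex.
\end{lem}

\begin{proof}
For a subcomplex $K$ of a simplex, let $K(Y)$ be the manifold of compatible families of simplices of $Y$ indexed by the faces of $K$, the empty face included. For $K'\subset K$, the restriction $K(Y)\to K'(Y)$ is a composite of pullbacks of matching maps, one for each face of $K$ not in $K'$. The product of the corresponding pulled back cleavages is a cleavage $\rho_{K/K'}$, which does not depend on the order in which the faces are adjoined.

Let $K''\subset K$ be another subcomplex, and let $r$ stand for any restriction map. We claim that
\begin{equation}\label{eqn:marginal}
r_*\circ\rho^!_{K/K'}=\rho^!_{K''/K'\cap K''}\circ r_*:\D\bigl(K'(Y)\bigr)\longrightarrow\D\bigl(K''(Y)\bigr).
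\end{equation}
Indeed, $\rho^!_{K/K'}=\rho^!_{K/K'\cup K''}\,\rho^!_{K'\cup K''/K'}$, and the first factor disappears on pushing forward to $(K'\cup K'')(Y)$. The latter manifold is the fibre product of $K'(Y)$ and $K''(Y)$ over $(K'\cap K'')(Y)$, and $\rho_{K'\cup K''/K'}$ is the pullback of $\rho_{K''/K'\cap K''}$. So \eqref{eqn:marginal} follows from Fubini's theorem.

Now take for $K$ the $(k+1)$-simplex and for $K'$ its face opposite to the vertex $0$. Put $h=\rho^!_{K/K'}:\D(Y_k)\to\D(Y_{k+1})$, $k\geq-1$. Then $d_{0*}h=1$. Taking for $K''$ the other faces, we get $d_{i+1\,*}h=hd_{i*}$. Thus $\delta h+h\delta=1$.
\end{proof}

The lemma is a higher version of the usual contraction by cut-off functions, cf.~\cite{Cra03}. For related descent results on cochains, see \cite{dHOS24}. We combine it with Illusie's d\'ecalage, regarding $Z_{i+1+j}=(\varDelta^i\star\varDelta^j)(Z)$ as a bisimplicial manifold.

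\begin{lem}\label{lem:hypercover}
A hypercover $f:Y\to Z$ of higher spans, commuting with $t$ and $s$, induces a homotopy equivalence $f_*:\D(Y)\to\D(Z)$.
\end{lem}

\begin{proof}
Put $W(f)_{i,j}=Y_i\times_{Z_i}Z_{i+1+j}$. For fixed $i$ this is a resolution of $Y_i$. Indeed, its matching maps are pullbacks of the maps $Z_{i+1+j}\to(\varDelta^i\star\partial\varDelta^j)(Z)$, to which Lemma \ref{lem:anodyne} applies. For fixed $j$ it is a resolution of $Z_j$, because its matching maps factor as
\[
Y_i\times_{Z_i}Z_{i+1+j}\to\partial\varDelta^i(Y)\times_{\partial\varDelta^i(Z)}Z_{i+1+j}
\to\partial\varDelta^i(Y)\times_{\partial\varDelta^i(Z)}(\partial\varDelta^i\star\varDelta^j)(Z).
\]
The first arrow is a surjective submersion since $f$ is a hypercover, and the second by Lemma \ref{lem:anodyne}. By Lemmas \ref{lem:descent} and \ref{lem:filtration}, both augmentations $\D(Y)\leftarrow\Tot\D(W(f))\to\D(Z)$ are homotopy equivalences.

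The levelwise submersion $W(f)\to W(\id_Z)$ is compatible with both augmentations. The right-hand ones show that it induces a homotopy equivalence of total complexes. The left-hand ones then show that $f_*$ is a homotopy equivalence.
\end{proof}

For higher spans $Z$ and $W$, the levelwise fibre product $Z\times_MW$ is a higher span. Fibre integration along the maps $(z,w)\mapsto(z_{[0,i]},w_{[i,k]})$, summed over $0\leq i\leq k$, defines the Alexander--Whitney chain map
\[
\AW:\D(Z\times_MW)\longrightarrow\D(Z)\otimes_M\D(W).
\]

\begin{lem}\label{lem:AW}
The map $\AW$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Put $T_{i,j}=Z_i\times_MW_{i+1+j}$. For fixed $i$ this is a resolution of $Z_i\times_MW_i$. For fixed $j$, restriction to $\varDelta^j$ makes it a hypercover of $Z\times_MW_j$. Both claims follow from Lemma \ref{lem:anodyne}. By Lemmas \ref{lem:descent}, \ref{lem:hypercover}, and \ref{lem:filtration} we obtain homotopy equivalences
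\[
\varepsilon:\Tot\D(T)\to\D(Z\times_MW),\qquad\phi:\Tot\D(T)\to\D(Z)\otimes_M\D(W).
\]
It remains to show that $\AW\circ\varepsilon$ and $\phi$ are homotopic. Both are integral combinations of face operators, and as such they make sense on the chains of any pair of semi-simplicial sets. In that setting their source is free on the models $(\varDelta^i,\varDelta^{i+1+j})$, their target is acyclic on these models, and both preserve augmentations. The acyclic models theorem gives a natural homotopy between them, which is again an integral combination of face operators. These operators are submersions, so the same formula is a homotopy on densities.
\end{proof}

\subsection{Splitting the path groupoid by a cleavage}\label{sub:splitting}

Let $G$ be a Lie $\infty$-groupoid and let $M=G_0$. For $n\geq1$ and $k\geq0$, let $\varSigma^{n,k}$ be obtained from $\varDelta^n\times\varDelta^k$ by collapsing each $\{a\}\times\varDelta^k$ to a point, and put
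\[
X_{n,k}=\varSigma^{n,k}(G).
\]
Let $S\subset\varDelta^n\times\varDelta^k$ be a subcomplex that meets each $\{a\}\times\varDelta^k$ in an empty or contractible set. Then $S$ is weakly equivalent to its image $\bar S\subset\varSigma^{n,k}$. So if $S$ is contractible, then $X_{n,k}\to\bar S(G)$ is a surjective submersion by Lemma \ref{lem:anodyne}.

The choice $S=\varDelta^n\times\varLambda^k_j$ shows that $X_n=X_{n,\bullet}$ is a Lie $\infty$-groupoid. The vertices $0$ and $n$ make it a higher span, and $X_{n,0}=G_n$. We call $X_1$ the \emph{path groupoid} of $G$, and set
\[
\A(G)=\D(X_1).
\]
In degree zero this complex is the space $\D(G_1)$ of densities on edges.

We write $\partial_a:X_n\to X_{n-1}$, $0<a<n$, for the inner faces in the direction of $\varDelta^n$, and keep $d_i$ and $\delta$ for the direction of $\varDelta^k$. Restricting to $\varDelta^{[0,a]}$ and $\varDelta^{[a,n]}$ and then applying $\AW$ gives a chain map
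\[
\nabla_a:\D(X_n)\longrightarrow\D(X_a)\otimes_M\D(X_{n-a}),\qquad0<a<n.
\]

\begin{lem}\label{lem:segal}
Each $\nabla_a$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Let $V=\varDelta^{[0,a]}\cup\varDelta^{[a,n]}$. The inclusion $V\subset\varDelta^n$ is anodyne, so $S=\varDelta^n\times\partial\varDelta^k\cup V\times\varDelta^k$ is contractible. The maps $X_{n,k}\to\bar S(G)$ are precisely those which must be surjective submersions for $X_n\to X_a\times_MX_{n-a}$ to be a hypercover. Now apply Lemmas \ref{lem:hypercover} and \ref{lem:AW}.
\end{proof}

Thus the complexes $\D(X_n)$ form a non-unital homotopy monoid in the sense of \cite{Lei00}. Let $\C=\bigoplus_{n\geq1,\,k\geq0}\D(X_{n,k})$, with $\D(X_{n,k})$ in degree $n+k$. Define
\begin{equation}\label{eqn:coalgebra}
d=\sum_{0<a<n}(-1)^a\partial_{a*}+(-1)^n\delta,\qquad
\nabla=\sum_{0<a<n}\ \sum_{0\leq i\leq k}(-1)^{(n-a)i}(r_{a,i})_*,
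\end{equation}
where $r_{a,i}(x)=(x_{[0,a]\times[0,i]},x_{[a,n]\times[i,k]})$. In the direction of $\varDelta^k$ we have the usual boundary and Alexander--Whitney diagonal. In the direction of $\varDelta^n$ we have their inner parts, which also satisfy the identities of a dg coalgebra, without counit. Formulas \eqref{eqn:coalgebra} are those of the tensor product of the two structures. Hence $\C$ is a dg coalgebra in $\K$.

\begin{defn}
The \emph{dg convolution algebra} of $G$ is the non-unital cobar construction
\[
\Omega(G)=\bigoplus_{r\geq1}\C[-1]^{\otimes_Mr}.
\]
Its product is concatenation. Each $c\in\C$ gives a \emph{letter} $\lt c$ of degree $|c|-1$, and the differential is the derivation determined by
\begin{equation}\label{eqn:cobar}
d\lt c=-\lt{dc}+\sum(-1)^{|c'|}\lt{c'}\lt{c''},\qquad\text{where }\nabla c=\sum c'\otimes c''.
\end{equation}
\end{defn}

This is a nonnegatively graded dg algebra in $\K$, and no choices enter into it. The letters with $n=1$ form a subcomplex, whose inclusion we denote by $\iota:\A(G)\to\Omega(G)$. For $w\in\D(X_2)$, equation \eqref{eqn:cobar} reads
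\begin{equation}\label{eqn:two}
d\lt w=\lt{\partial_{1*}w}-(\iota\otimes\iota)\nabla_1w-\lt{\delta w}.
\end{equation}

\begin{prop}\label{prop:adams}
The inclusion $\iota:\A(G)\to\Omega(G)$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Filter $\Omega(G)$ by the \emph{length} $\ell=n_1+\dotsb+n_r$ of the summands $\D(X_{n_1})\otimes_M\dotsb\otimes_M\D(X_{n_r})$. The part of length one is $\A(G)$. By Lemma \ref{lem:filtration} it suffices to contract the graded piece of length $\ell\geq2$.

The summands of this piece are indexed by the vertices of an $(\ell-1)$-cube, namely by the sets $J=\{n_1,n_1+n_2,\dotsc\}\subset\{1,\dotsc,\ell-1\}$ of cut points. Its differential consists of $\delta$ and of the maps $\nabla_a$, which add one cut point. Filter it by the number of elements of $\{2,\dotsc,\ell-1\}\smallsetminus J$. Up to signs and shifts, the graded pieces are sums of cones of the maps $\nabla_1\otimes1$ that add the cut point $1$. These cones are contractible by Lemma \ref{lem:segal}, and Lemma \ref{lem:filtration} applies again.
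\end{proof}

The proof rests on Lemma \ref{lem:descent}, applied to countably many resolutions. By a \emph{cleavage of $G$} we mean a choice of cleavages for all their matching maps. Apart from the universal homotopy of Lemma \ref{lem:AW}, which we fix once and for all, the proof involves no other choice. So a cleavage of $G$ determines a contraction $\kappa$ of $\Omega(G)/\A(G)$. We regard $\kappa$ as an operator on $\Omega(G)$ that vanishes on the graded summand $\A(G)$. Then
\begin{equation}\label{eqn:retraction}
1-d\kappa-\kappa d=\iota p
\end{equation}
defines a chain map $p:\Omega(G)\to\A(G)$, and $p\iota=1$.

\begin{thm}\label{thm:Ainfty}
A cleavage of a Lie $\infty$-groupoid $G$ determines an $A_\infty$-structure
\[
m_n:\A(G)^{\otimes_Mn}\longrightarrow\A(G),\qquad m_1=\delta,
\]
for which $\iota$ extends to an $A_\infty$-morphism to $\Omega(G)$. Any two cleavages give isomorphic $A_\infty$-algebras. For $u,v\in\D(G_1)$, and for any cleavage $\rho$ of $G_2\to G_1\times_MG_1$,
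\begin{equation}\label{eqn:product}
m_2(u,v)\equiv\partial_{1*}\,\rho^!(u\otimes v)\quad\text{modulo boundaries.}
\end{equation}
\end{thm}

\begin{proof}
We use the transfer theorem in the form given in \cite{Mar06}. Suppose given a dg algebra with product $\mu$, a complex, chain maps $\iota$ and $p$ between them, and a homotopy as in \eqref{eqn:retraction}. Then the complex carries an $A_\infty$-structure with $m_2=p\mu(\iota\otimes\iota)$, for which $\iota$ and $p$ are the linear terms of $A_\infty$-morphisms $\iota_\infty$ and $p_\infty$. All the operations are finite sums of composites of tensor products of the given maps, so the theorem holds in $\K$.

If primes refer to a second cleavage, then $p'_\infty\circ\iota_\infty$ is an $A_\infty$-morphism between the two structures with linear term $p'\iota=1$. It is therefore invertible, by recursion on the number of arguments. Finally, \eqref{eqn:product} results from applying $p$ to \eqref{eqn:two} with $w=\rho^!(u\otimes v)$.
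\end{proof}

We call $\A(G)$, with this structure, the \emph{convolution algebra} of $G$. In \eqref{eqn:product} one chooses a triangle over a pair of edges according to the probability density $\rho$, and takes its third side.

\subsection{Groupoids with special properties}\label{sub:examples}

\begin{exm}
Let $G$ be the nerve of a Lie groupoid. Then $X_{n,k}=G_n$ for all $k$, so that $\A(G)$ is the complex with $\D(G_1)$ in every degree and with differentials alternately $0$ and $1$. Consider the identity map on the letters in $\D(X_{1,0})$, extended by zero to the other letters. By \eqref{eqn:two} it defines a homomorphism of dg algebras from $\Omega(G)$ to Connes' algebra $\D(G_1)$, placed in degree zero. By Proposition \ref{prop:adams} this is a homotopy equivalence.
\end{exm}

\begin{exm}
Let $G$ be a countable Kan complex, regarded as discrete. Then $X_1$ is the disjoint union of the path spaces between pairs of vertices, and $\A(G)$ is its chain complex. By \eqref{eqn:two} the product on homology is the Pontryagin product. If $G$ has one vertex, we get the homology algebra of the loop space, as in \cite{Ada56,RZ18}.
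\end{exm}

\begin{exm}\label{exm:crossed}
A homomorphism $\beta:K\to L$ of abelian Lie groups defines a Lie $2$-group $G$. Its $n$-simplices are the pairs $(a,b)$ of normalized cochains on $\varDelta^n$ in which $b$ is a $K$-valued $2$-cocycle and $a$ is an $L$-valued $1$-cochain with coboundary $\beta b$. Integration over $\varDelta^1$ maps $X_1$ to the nerve of the translation groupoid $K\ltimes L$. On cochains relative to the boundary of $\varDelta^1\times\varDelta^k$, this integration is a surjective quasi-isomorphism onto the relative cochains of $\varDelta^k$. Hence the map is a hypercover, and Lemma \ref{lem:hypercover} identifies $\A(G)$, up to homotopy, with the densities on that nerve.

Take $\beta:\Z^2\to\R$, $(m,n)\mapsto m+\lambda n$, with $\lambda$ irrational. The cokernel is not a manifold. Such $2$-groups occur as isotropy in the integration of non-integrable Lie algebroids \cite{TZ06}. The homology of $\A(G)$ is $H_\bullet(\Z^2;C_c^\infty(\R))$. Translation by $1$ has no invariants in $C_c^\infty(\R)$ and has coinvariants $C^\infty(\R/\Z)$. So $H_1$ and $H_0$ are the kernel and the cokernel of $f\mapsto f-f(\cdot+\lambda)$ on $C^\infty(\R/\Z)$. The kernel is one-dimensional. By Fourier series, the cokernel is one-dimensional exactly when $\lambda$ is not a Liouville number. In particular, a smooth $2$-group can have a convolution algebra with homology in positive degree.

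For $K=U(1)$ and $L=0$, on the other hand, averaging shows that the homology is $\mathbb C$, in degree zero. Convolution does not detect this compact higher isotropy.
\end{exm}

\section{Morita invariance of the convolution algebra}\label{sec:morita}

Through \eqref{eqn:q}, $\Omega(G)$ is a dg algebra in the ordinary sense, with a continuous product defined on $\Omega(G)\hot\Omega(G)$. This allows us to compare groupoids with different manifolds of vertices. For such a dg algebra $\B$, a right dg module $V$, and a left dg module $W$, let
\[
\BAR(V,\B,W)=\bigoplus_{p\geq0}V\hot\B^{\hot p}\hot W\,[p]
\]
be the bar complex. Here homotopies are only required to be continuous. One calls $\B$ \emph{H-unital} \cite{Wod89} if $\BAR(\B,\B,\B)\to\B$ is a homotopy equivalence. We call an idempotent multiplier $e$ of $\B$, commuting with the differential, \emph{full} if
\begin{equation}\label{eqn:full}
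\BAR(\B e,e\B e,e\B)\longrightarrow\B
\end{equation}
is a homotopy equivalence. If both conditions hold, then passing to corners shows that $e\B e$ is H-unital and that $\BAR(e\B,\B,\B e)\to e\B e$ is a homotopy equivalence. Thus the bimodules $\B e$ and $e\B$ are inverse to each other under the derived tensor product.

A \emph{Morita map} is a homomorphism $\B'\to\B$ of H-unital dg algebras that is a homotopy equivalence from $\B'$ to $e\B e$ for some full $e$. Two dg algebras are \emph{derived Morita equivalent} if they are connected by a zigzag of Morita maps.

\begin{thm}\label{thm:morita}
The dg convolution algebra of any Lie $\infty$-groupoid is H-unital. Morita equivalent Lie $\infty$-groupoids have derived Morita equivalent dg convolution algebras.
\end{thm}

\begin{cor}\label{cor:cyclic}
Up to isomorphism, the continuous Hochschild, cyclic, and periodic cyclic homology of $\Omega(G)$ depend only on the Morita equivalence class of $G$.
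\end{cor}

\subsection{The linking construction for hypercovers}\label{sub:overview}

Let $U\subset M=G_0$ be open and closed, and suppose that it meets every orbit. Its characteristic function $e\in C^\infty(M)$ is an idempotent multiplier of $\Omega=\Omega(G)$. We write $\BAR_M$ for the bar complex formed with $\otimes_M$ instead of $\hot$. The proofs of the following two lemmas are postponed to section \ref{sub:lemmas}.

\begin{lem}\label{lem:relative}
The map $\BAR_M(\Omega e,e\Omega e,e\Omega)\to\Omega$ is a homotopy equivalence in $\K$.
\end{lem}

\begin{lem}\label{lem:absolute}
The idempotent $e$ is full.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:morita}]
Lemma \ref{lem:absolute} with $U=M$ says that $\Omega(G)$ is H-unital. We next exhibit two kinds of Morita maps.

(i) For $U$ as above, extension by zero is a homomorphism $\Omega(G|_U)\to e\Omega(G)e$. By Proposition \ref{prop:adams}, the common subcomplex $\A(G|_U)=e\A(G)e$ is homotopy equivalent to both sides. By Lemma \ref{lem:absolute}, $\Omega(G|_U)\to\Omega(G)$ is therefore a Morita map.

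(ii) Let $f:G'\to G$ be a hypercover with $f_0=\id$. By \eqref{eqn:hypercover} the maps $X_{n,k}(G')\to X_{n,k}(G)$ are submersions. They commute with all the restrictions in \eqref{eqn:coalgebra}, so they induce a homomorphism $f_*:\Omega(G')\to\Omega(G)$. Now apply \eqref{eqn:hypercover} with $A=\varSigma^{1,k}$ and with $B$ the image of the boundary of $\varDelta^1\times\varDelta^k$. Since $f_0=\id$, this says that $X_1(G')\to X_1(G)$ is a hypercover. By Lemma \ref{lem:hypercover} and Proposition \ref{prop:adams}, $f_*$ is a homotopy equivalence, hence a Morita map.

Finally, let $f:G'\to G$ be an arbitrary hypercover. It induces a map $G'\to f_0^*G$ that is the identity on vertices. This is a hypercover, because for $n\geq1$ the maps to be tested are the same as for $f$. Let $L$ be the pullback of $G$ along $\id\sqcup f_0:G_0\sqcup G'_0\to G_0$. Then $L|_{G_0}=G$ and $L|_{G'_0}=f_0^*G$. Since $f_0$ is onto, degenerate edges of $G$ show that both $G_0$ and $G'_0$ meet every orbit of $L$. By (i) and (ii),
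\[
\Omega(G')\longrightarrow\Omega(f_0^*G)\longrightarrow\Omega(L)\longleftarrow\Omega(G)
\]
is a zigzag of Morita maps.
\end{proof}

\subsection{Two technical lemmas}\label{sub:lemmas}

\subsubsection*{Proof of Lemma \ref{lem:relative}}

Let $N_M$ be the cone of the map in question. Up to a shift it is the subcomplex
\[
\Omega[1]\ \oplus\ (\Omega e\otimes_Me\Omega)[2]\ \oplus\ (\Omega e\otimes_Me\Omega e\otimes_Me\Omega)[3]\ \oplus\ \dotsb
\]
of the bar construction $\bigoplus_{r\geq1}\Omega[1]^{\otimes_Mr}$. Let $X^U_{n,k}\subset X_{n,k}$ be the open and closed subset on which the vertices $1,\dotsc,n-1$ lie in $U$. The densities on these subsets form a subcomplex $\C^U\subset\C$.

Consider the unit of the cobar--bar adjunction. It is the chain map $\eta$ from $\C$ to the bar construction whose $r$-th component is the $r$-fold coproduct, with each factor regarded as a letter of $\Omega$. Coproducts cut at inner vertices only, so $\eta$ maps $\C^U$ into $N_M[1]$. It sends $\D(X_n)$ to the terms with $r\leq n$. Filter the source by $n$ and the target by $r$. Up to signs, the diagonal component of $\eta$ is
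\[
\D(X_n)\longrightarrow\A(G)^{\otimes_Mn}\longrightarrow\Omega^{\otimes_Mn},
\]
an iterate of the maps $\nabla_a$ followed by $\iota^{\otimes n}$. It is a homotopy equivalence by Lemma \ref{lem:segal} and Proposition \ref{prop:adams}. It is also the direct sum of two chain maps, according to whether or not all inner vertices lie in $U$, and so each of the two is a homotopy equivalence. By Lemma \ref{lem:filtration}, $\eta:\C^U\to N_M[1]$ is a homotopy equivalence.

It remains to contract $\C^U$, which we filter by $k$. Up to a sign and a shift, the $k$-th graded piece is the augmented complex of densities on
\[
Y_p=X^U_{p+2,k},\qquad p\geq-1,
\]
with face maps $\partial_1,\dotsc,\partial_{p+1}$. By Lemmas \ref{lem:descent} and \ref{lem:filtration}, it suffices to show that $Y$ is a resolution of $Y_{-1}=X_{1,k}$.

For $p\geq1$, let $K$ be the union of the inner faces of $\varDelta^{p+2}$. It is a cone with apex $0$, and it contains every vertex. Put $S=K\times\varDelta^k$. The matching map is obtained from the surjective submersion $X_{p+2,k}\to\bar S(G)$ by restricting to the full preimage of an open subset. It is thus a surjective submersion.

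For $p=0$ the matching map is the submersion $\partial_1:X^U_{2,k}\to X_{1,k}$, and we must check that it is onto. Given $x\in X_{1,k}$, choose an edge $g$ with $tg=tx$ and $sg\in U$. Place $x$ on $\varDelta^{\{0,2\}}\times\varDelta^k$, and place $g$ on $\varDelta^{\{0,1\}}\times\varDelta^k$, constant in the second factor. This defines a point of $\bar S(G)$ for $S=\varLambda^2_0\times\varDelta^k$. It extends to a point of $X^U_{2,k}$ lying over $x$. \qed

\subsubsection*{Proof of Lemma \ref{lem:absolute}}

We pass from $\otimes_M$ to $\hot$ by induction on the degree. The argument is akin to those showing that Tor-unitality of an ideal does not depend on the ambient ring, cf.~\cite{Mor18}.

Let $N$ be the cone of \eqref{eqn:full} for $\B=\Omega$. It is a nonnegatively graded right dg $\Omega$-module. Each $N_j$ is a space $C^\infty_c(X)$, where $X$ submerses to $M$ by the source map of the last factor. In this proof all maps and homotopies are continuous and right $C^\infty(M)$-linear. By section \ref{sub:category}, both $-\otimes_M\D(Y)$ and $-\hot\D(Y)$ are functorial for such maps. We make two observations.

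(a) \emph{The augmentation $\varepsilon:\BAR_M(Ne,e\Omega e,e\Omega)\to N$ is a homotopy equivalence.} Filter $N$ by the number of tensor factors. The graded pieces are the right modules $\Omega$ and $W\hot e\Omega$, for certain complexes $W$. For these modules the cone of the augmentation is $N_M$ and $W\hot eN_M$, respectively. Both are contractible by Lemma \ref{lem:relative}, so Lemma \ref{lem:filtration} applies.

(b) \emph{The action $\mu:Ne\hot e\Omega\to N$ is null-homotopic.} Up to sign, a homotopy is given by appending the element of $e\Omega$ as a new last tensor factor.

We now construct a contraction $h$ of $N$. Suppose that $h$ has been defined in degrees less than $j$, so that $\pi=1-dh-hd$ vanishes in those degrees, and extend $h$ by zero. Then $\pi$ is a chain map homotopic to the identity, and $d\pi=\pi d=0$ on $N_j$. So $z=\pi|_{N_j}$ is a cycle of degree $j$ in the complex $\Hom(N_j,N)$. We need to show that it is a boundary, for a primitive of $z$ will serve as $h$ on $N_j$. All cycles below are cycles of degree $j$ in complexes $\Hom(N_j,-)$.

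By (a), $z$ is homologous to $\varepsilon y$ for some cycle $y=y_0+\dotsb+y_p$, where $y_i$ has bar degree $i$. The top component $y_p$ is a cycle for the internal differential, of internal degree $j-p$. If $p\geq1$, then $\pi\otimes1$ kills it. So $y_p$ is the internal boundary of $(h\otimes1)y_p$, and we can remove it by subtracting a boundary from $y$. We may thus assume that $y=y_0$ takes values in $Ne\otimes_Me\Omega$.

The homologous cycle $y'=(\pi\otimes1)y$ takes values in $N_je\otimes_Me\Omega_0$. Choose a right linear section $\sigma$ of the map \eqref{eqn:q} onto this space, and put
\[
x=(\pi\hot1)\,\sigma y':N_j\longrightarrow N_je\hot e\Omega_0.
\]
This is a cycle, because $d\pi=0$ on $N_j$ and $d=0$ on $\Omega_0$. Moreover $qx=(\pi\otimes1)y'$ is homologous to $y$. Hence $z$ is homologous to $\varepsilon qx=\mu x$, which is a boundary by (b). \qed

\subsection{Further applications}\label{sub:applications}

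\paragraph{Cyclic homology.} We prove Corollary \ref{cor:cyclic} by the standard double complex argument, cf.~\cite[\S1.2]{Lod98}. Let $C(\B)=\bigoplus_{q\geq0}\B^{\hot(q+1)}[q]$ be the Hochschild complex, with its differential $b$. If $\B$ is H-unital, the same space with the differential $b'$ is contractible. Hence a homomorphism of H-unital dg algebras that induces a quasi-isomorphism on $C$ induces one of the associated mixed complexes. It then induces isomorphisms on cyclic and periodic cyclic homology as well \cite[\S\S2.5, 5.1]{Lod98}. By Theorem \ref{thm:morita}, it is enough to show that Morita maps induce homotopy equivalences on $C$.

For a homomorphism that is itself a homotopy equivalence, this follows from Lemma \ref{lem:filtration}. There remains the inclusion of $\B'=e\B e$ into $\B$, for a full $e$. Put
\[
D(\B,e)=\bigoplus_{p,q\geq0}\B e\hot(\B')^{\hot p}\hot e\B\hot\B^{\hot q}\,[p+q].
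\]
This is the Hochschild complex of $\B$ with coefficients in $\BAR(\B e,\B',e\B)$. After a cyclic rotation of the factors, it is also the Hochschild complex of $\B'$ with coefficients in $\BAR(e\B,\B,\B e)$. Filtering by $q$ and by $p$, respectively, shows that both augmentations
\[
C(\B)\longleftarrow D(\B,e)\longrightarrow C(\B')
\]
are homotopy equivalences. The same holds for $D(\B',1)$, and the inclusion $D(\B',1)\to D(\B,e)$ is compatible with the augmentations. The right-hand ones show that this inclusion is a homotopy equivalence. The left-hand ones then show the same for $C(\B')\to C(\B)$. \qed

\paragraph{The integrated form of a representation up to homotopy.} Let $(E,\partial)$ be a bounded complex of complex vector bundles over $M$. A unital \emph{representation up to homotopy} of $G$ on $E$ consists of linear maps $R_m(g):E_{sg}\to E_{tg}$ of degree $m-1$, depending smoothly on $g\in G_m$, $m\geq1$, such that
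\begin{equation}\label{eqn:ruth}
[\partial,R_m(g)]=-\sum_{0<a<m}(-1)^aR_{m-1}(d_ag)+\sum_{0<a<m}(-1)^aR_a(g_{[0,a]})R_{m-a}(g_{[a,m]}).
\end{equation}
On degenerate simplices, $R_1$ is required to be the identity and the other $R_m$ to vanish. This is the definition of \cite{AAC13,Tre23}, with $\partial=-R_0$ and with our order of the vertices.

The maximal simplices of $\varDelta^n\times\varDelta^k$ are the lattice paths $\gamma$ from $(0,0)$ to $(n,k)$. Let $\sgn(\gamma)$ be $-1$ raised to the number of pairs consisting of a vertical step and a later horizontal step. As in \cite{Tre23}, we form the alternating sum over maximal simplices,
\[
\tau(x)=\sum_\gamma\sgn(\gamma)\,R_{n+k}(x\gamma):E_{sx}\longrightarrow E_{tx},\qquad x\in X_{n,k}.
\]

\begin{prop}\label{prop:module}
The formula
\[
(\lt u\cdot\xi)(y)=\int_{t^{-1}(y)}u(x)\,\tau(x)\xi(sx),\qquad u\in\D(X_{n,k}),
\]
makes the compactly supported sections $\xi$ of $E$ into a dg module over $\Omega(G)$.
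\end{prop}

\begin{proof}
A word acts by the corresponding integral over a fibre product. By \eqref{eqn:coalgebra}, \eqref{eqn:cobar}, and Fubini's theorem, we need to check that
\begin{multline*}
[\partial,\tau(x)]=-\sum_{0<a<n}(-1)^a\tau(\partial_ax)-(-1)^n\sum_{i=0}^k(-1)^i\tau(d_ix)\\
+\sum_{0<a<n}\ \sum_{i=0}^k(-1)^{a+i+(n-a)i}\,\tau(x_{[0,a]\times[0,i]})\,\tau(x_{[a,n]\times[i,k]}),
\end{multline*}
where the second sum is absent for $k=0$. Apply \eqref{eqn:ruth} to each $x\gamma$. Every inner point $(a,i)$ of $\gamma$ contributes a face term and a product term.

The face terms at the corners of paths cancel in pairs. Those at points between two horizontal steps give the first sum. Those at points between two vertical steps give the terms $0<i<k$ of the second sum. The product terms with $0<a<n$ give the third sum.

In a product term with $a=0$, the first factor is evaluated on a totally degenerate simplex. It vanishes unless $i=1$, in which case it is the identity, and these terms add up to $-(-1)^n\tau(d_0x)$. In the same way the product terms with $a=n$ add up to $-(-1)^{n+k}\tau(d_kx)$. This completes the second sum.
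\end{proof}

For an ordinary representation of a Lie groupoid this is the usual integrated form. The proposition applies in particular to the complexified adjoint representation of \cite{Tre23}, whenever $G$ is a Lie $N$-groupoid with $N$ finite. We do not investigate here whether the passage to modules is fully faithful on derived categories.

\end{document}
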